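\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\IAL}{\mathbf{ACT}_{\omega}}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\aconj}{\mathbin{\&}}
\newcommand{\yields}{\Rightarrow}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\SOO}{\Sigma^0_{\omega^\omega}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\Fin}{\mathrm{Fin}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A dichotomy for reasoning from hypotheses]{A dichotomy for reasoning from hypotheses\\ in $\ast$-continuous action lattices}
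\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kuznetsov, Pshenitsyn and Speranski built a finite set of monoidal inequations, describing two Turing machines, whose consequences in $\ast$-continuous action lattices form a $\SOO$-complete set. We determine which hypotheses have this effect. Let $\Hc$ be any finite set of inequations in the language of residuated lattices. If a deep form of the $\omega$-rule is admissible over $\Hc$, then the consequences of $\Hc$ are reducible to true arithmetic. In every other case they are $\SOO$-complete. In particular, no level strictly between $\omega$ and $\omega^\omega$ occurs, and the top level is reached by each of the single hypotheses $1 \le ab$, $a \le ba$, $ab = 1$ and $a = ba$. For several classes of monoidal hypotheses we obtain explicit dichotomies between $\Pi^0_1$ and $\SOO$. For instance, a finite presentation of a monoid with a regular cross-section is on the $\Pi^0_1$ side exactly when each element has finitely many divisors.
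\end{abstract}

\maketitle

\section{Introduction}

Action lattices, which originate with Pratt~\cite{Pratt} and Kozen~\cite{Kozen94}, combine the iteration of Kleene algebras with the divisions of the Lambek calculus. We are concerned with those in which iteration is the supremum of powers.

\begin{definition}
A \emph{residuated lattice} is a lattice, with join $\oplus$ and meet $\aconj$, that carries a monoid structure $(\cdot, 1)$ and operations $\BS$, $\SL$ satisfying
\[
b \le a \BS c \iff ab \le c \iff a \le c \SL b .
\]
A \emph{$\ast$-continuous action lattice} has in addition a least element $0$ and an operation ${}^*$ such that $a^* = \sup_n a^n$.
\end{definition}

For a finite set $\Hc$ of inequations, called \emph{hypotheses}, let $\Th(\Hc)$ be the set of its consequences in $\ast$-continuous action lattices. An equation counts as two inequations. A hypothesis is \emph{monoidal} if it has the form $u \le v$, where $u$ and $v$ are words (products of variables), and \emph{non-expanding} if moreover $|v| \le |u|$.

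Buszkowski~\cite{Buszkowski} and Palka~\cite{Palka} showed that $\Th(\varnothing)$ is $\Pi^0_1$-complete. For $\ast$-continuous Kleene algebras, $\ast$-free hypotheses lead no higher than $\Pi^0_2$~\cite{Kozen02}. With divisions they lead into the hyperarithmetical hierarchy. Write $H(\alpha)$ for the $\alpha$-th Turing jump of $\varnothing$, and call a set \emph{$\SOO$-complete} if it is many-one equivalent to $H(\omega^\omega)$.

\begin{theo}[Kuznetsov, Pshenitsyn, Speranski {\cite[Theorems 2.6, 4.1, 5.4, 6.3]{KPS}}]\label{T:KPS}
For every finite $\ast$-free $\Hc$, the set $\Th(\Hc)$ is many-one reducible to $H(\omega^\omega)$. It is $\SOO$-complete for some finite monoidal $\Hc$, and it is in $\Pi^0_1$ whenever $\Hc$ is non-expanding.
\end{theo}

The same level had been found by Pshenitsyn~\cite{Pshenitsyn} for action logic with a multiplexing modality. Later work includes cut-free calculi for analytic structural rules~\cite{FSS} and higher hyperarithmetical levels for linear logic with fixed points~\cite{DP}. For reasoning from $\ast$-free hypotheses, Theorem~\ref{T:KPS} is the strongest result known to us. Its hard set lists the instructions of two Turing machines, and the proof rests on the shape of these instructions. This leaves open which other sets are hard, and what lies between the two extremes.

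We characterise the hard sets among all finite sets of \emph{plain} hypotheses, by which we mean inequations in the language of residuated lattices, i.e.\ without ${}^*$ and~$0$. The consequences are in the full language. Put $A^{\le n} := (1 \oplus A)^n$. A \emph{context} is a formula $\Phi$ with one occurrence of a hole $\square$, which is not in the scope of a star. It is \emph{antitone} if the hole lies in an odd number of denominators, and \emph{monotone} otherwise.

\begin{definition}
A \emph{defect} of $\Hc$ is a pair $(\Phi, A)$, where $\Phi$ is an antitone context and $A$ is a formula, such that $\Hc$ entails $1 \le \Phi[A^{\le n}]$ for all $n$ but does not entail $1 \le \Phi[A^*]$. A set without defects is \emph{$\ast$-compact}.
\end{definition}

Thus $\ast$-compactness says that the $\omega$-rule may be applied inside a formula. It is a one-occurrence form of the $\ast$-elimination property that Palka~\cite{Palka} proved for $\Hc = \varnothing$. Our main result is that any failure of it produces the maximal complexity.

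\begin{theo}\label{T:main}
Let $\Hc$ be a finite set of plain hypotheses.
\begin{enumerate}[i.]
\item If $\Hc$ is not $\ast$-compact, then $\Th(\Hc)$ is $\SOO$-complete.
\item If $\Hc$ is $\ast$-compact, then $\Th(\Hc)$ is many-one reducible to $H(\omega)$, that is, to true arithmetic.
\end{enumerate}
\end{theo}

Defects are often easy to find. Combined with a wider sufficient condition for the $\Pi^0_1$ bound, this gives explicit classifications. Recall that $y$ \emph{divides} $w$ in a monoid $M$ if $w \in MyM$. A \emph{regular cross-section} of $M$ is a regular language over the generators that contains exactly one word for each element. Finitely generated commutative monoids, automatic groups and monoids with a finite complete rewriting system all have one.

\begin{theo}\label{T:explicit}
In each of the following cases, $\Th(\Hc)$ is $\Pi^0_1$-complete if the stated condition holds, and $\SOO$-complete if it fails.
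\begin{enumerate}[i.]
\item $\Hc = \{1 \le v\}$ for a word $v$. The condition is that $v$ is a power of a letter.
\item $\Hc = \{a \le v\}$ for a letter $a$ and a word $v$. The condition is that $a$ does not occur in $v$, or $v = a(xa)^k$ where $k \ge 0$ and $a$ does not occur in $x$.
\item $\Hc$ is a finite set of equations presenting a monoid with a regular cross-section. The condition is that each element has finitely many divisors.
\end{enumerate}
\end{theo}

Here are some instances of the results of Section~\ref{S:monoidal}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}\hline
{\bfseries Hypotheses} & {\bfseries Complexity} \\ \hline\hline
any one of \ $1 \le aa$, \ $a \le aa$, \ $a \le aba$ & $\Pi^0_1$-complete \\ \hline
any finite terminating string rewriting system & $\Pi^0_1$-complete \\ \hline
any one of \ $1 \le ab$, \ $a \le ba$, \ $ab = 1$, \ $a = ba$ & $\SOO$-complete \\ \hline
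any finite presentation of a non-periodic group & $\SOO$-complete \\ \hline
\end{tabular}
\end{center}

Two questions remain open. We do not know whether $H(\omega)$ can be replaced by $\Pi^0_1$ in Theorem~\ref{T:main}(ii), nor whether Theorem~\ref{T:main}(i) survives when $0$ is allowed in hypotheses.

Nothing is assumed about the computational power of $\Hc$, so the lower bound cannot use hypotheses to run machines. Instead, we turn a defect into the quantifier ``for all sufficiently large $n$'', iterate this quantifier transfinitely, and postpone all computation to one final test. The iteration is driven by a variant of the ``energy'' formulae of~\cite{Pshenitsyn,KPS}. The final test uses Buszkowski's encoding of context-free grammars~\cite{Buszkowski}. Underivability is shown with a matrix model.

The paper has the following structure. Section~\ref{S:prelim} collects the facts we quote. Section~\ref{S:defects} brings defects to a normal form. Sections~\ref{S:lower} and~\ref{S:upper} prove the two parts of Theorem~\ref{T:main}. Section~\ref{S:monoidal} deals with monoidal hypotheses and proves Theorem~\ref{T:explicit}.

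\section{Preliminaries}\label{S:prelim}

\subsection{Infinitary action logic with hypotheses}

Formulae are built from variables, $0$ and $1$ by the operations above. Product binds more tightly than the other binary connectives. We ignore the bracketing of products and the order of the arguments of $\oplus$ and $\aconj$. The calculus $\IAL$~\cite{Palka} has the axioms $A \yields A$, \ ${}\yields 1$ and $\Gamma, 0, \Delta \yields C$, the cut rule, and the following logical rules:
\begin{gather*}
\frac{\Pi \yields A \quad \Gamma, B, \Delta \yields C}{\Gamma, \Pi, A \BS B, \Delta \yields C} \qquad
\frac{A, \Pi \yields B}{\Pi \yields A \BS B} \qquad
\frac{\Gamma, A, B, \Delta \yields C}{\Gamma, AB, \Delta \yields C} \\[4pt]
\frac{\Pi \yields A \quad \Gamma, B, \Delta \yields C}{\Gamma, B \SL A, \Pi, \Delta \yields C} \qquad
\frac{\Pi, A \yields B}{\Pi \yields B \SL A} \qquad
\frac{\Gamma \yields A \quad \Delta \yields B}{\Gamma, \Delta \yields AB} \\[4pt]
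\frac{\Gamma, A_1, \Delta \yields C \quad \Gamma, A_2, \Delta \yields C}{\Gamma, A_1 \oplus A_2, \Delta \yields C} \qquad
\frac{\Pi \yields A_i}{\Pi \yields A_1 \oplus A_2} \qquad
\frac{\Gamma, \Delta \yields C}{\Gamma, 1, \Delta \yields C} \\[4pt]
\frac{\Gamma, A_i, \Delta \yields C}{\Gamma, A_1 \aconj A_2, \Delta \yields C} \qquad
\frac{\Pi \yields A_1 \quad \Pi \yields A_2}{\Pi \yields A_1 \aconj A_2} \\[4pt]
\frac{(\Gamma, A^n, \Delta \yields C)_{n \in \omega}}{\Gamma, A^*, \Delta \yields C}\,({}^*L) \qquad
\frac{\Pi_1 \yields A \quad \ldots \quad \Pi_n \yields A}{\Pi_1, \ldots, \Pi_n \yields A^*}\,({}^*R),\ n \ge 0 .
\end{gather*}
In $({}^*L)$, the $\omega$-rule, $A^n$ is a sequence of $n$ copies of $A$. Derivations are well-founded trees. An occurrence of a subformula in a sequent is \emph{negative} if it lies in an odd number of denominators, the antecedent counting as one more denominator. Otherwise it is \emph{positive}.

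We read $A \le B$ as $A \yields B$. Derivability from $\Hc$ coincides with entailment~\cite[Theorem~2.3]{KPS}, so we regard $\Th(\Hc)$ as a set of sequents. From now on ``derivable'' and $\vdash$ refer to derivability from $\Hc$.

\begin{prop}[\cite{KS,KPS}]\label{P:cutfree}
Let $\Hc$ be finite. A sequent is derivable iff it has a cut-free derivation that uses, instead of hypotheses, the rules
\[
\frac{\Gamma, A \BS B, \Delta \yields C}{\Gamma, \Delta \yields C}\,(\mathrm{Hyp}), \qquad (A \le B) \in \Hc .
\]
If $\Hc$ is monoidal, the same holds with $(\mathrm{Hyp})$ replaced by the following rules, in which words are read as sequences of variables:
\[
\frac{\Gamma, v, \Delta \yields C}{\Gamma, u, \Delta \yields C}\,(\mathrm{Rw}), \qquad (u \le v) \in \Hc .
\]
\end{prop}

The first claim comes from \cite[Theorems~2.4 and~2.6]{KPS} by erasing exponential formulae, and the second from \cite[Propositions~3.1, 3.4 and Lemma~3.3]{KPS}. By the usual expansion, we may and do restrict identity axioms to variables.

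Reversing all products and antecedents and exchanging the two divisions gives the \emph{mirror image} of a formula, sequent or set of hypotheses. This operation respects derivability.

\subsection{Completions}

A \emph{quantale} is a complete lattice with a monoid structure that distributes over all joins. Each quantale is a $\ast$-continuous action lattice.

Let $L$ be the residuated lattice of $0$-free formulae modulo derivable equivalence. In it, $A^* = \sup_n A^n$. Let $R$ be its Dedekind--MacNeille completion. Then $R$ is a quantale, and the inclusion $L \subseteq R$ preserves the residuated lattice operations and all existing joins and meets; see~\cite{GJKO}. So it preserves stars as well. We identify a $0$-free formula with its class in $R$.

\subsection{Infinitary propositional sentences}\label{S:ips}

We take the sets $H(\alpha)$, $\alpha \le \omega^\omega$, as defined in \cite[\S2.4]{KPS}. The set $H(\omega)$ is many-one equivalent to true arithmetic, and $H(\omega^\omega)$ is not reducible to it.

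We need the following from \cite[Definition~4.2, Proposition~4.3]{KPS}. There is a decidable set of \emph{indices} $x \in \omega$, each with a computable rank $\rk(x) < \omega^\omega$. An index of rank $0$ stands for a truth value, computable from it. An index of positive rank stands for the disjunction or the conjunction of a set of indices of smaller rank, its \emph{constituents}. The connective and an enumeration of the constituents are computable from the index. Finally, $H(\omega^\omega)$ is many-one reducible to the set $\mathbf{T}$ of true indices.

\section{Properties of defects}\label{S:defects}

In this section and the next, $\Hc$ is finite and plain.

\subsection{Removing zero}

\begin{lemm}\label{L:zero}
If $\Hc$ has a defect, then it has a $0$-free defect.
\end{lemm}

\begin{proof}
Let $\mathcal{S}$ consist of the subformulae of all $A \BS B$ with $(A \le B) \in \Hc$. Take fresh variables $c$ and $d$. Let $D$ be the join of $\mathcal{S} \cup \{c\}$, let $D'$ be the meet of $\mathcal{S} \cup \{d\}$, and put $O := (D^* \BS D') \SL D^*$.

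Translate the subformula occurrences of a sequent from the inside out. Replace $0$ by $O$, which is not translated further. Append ``${}\aconj c$'' to each negative occurrence of a variable, of $0$, or of a division. Append ``${}\oplus d$'' to each positive occurrence of any formula. Write $B^-$ and $B^+$ for the translations of a negative and a positive occurrence of $B$. Then $\vdash d \le B^+$, and $\vdash B^- \le c^*$ by induction on $B$.

The translation preserves derivability. Take a derivation as in Proposition~\ref{P:cutfree}, translate the occurrences that stem from the end-sequent, and keep those that stem from $(\mathrm{Hyp})$. The latter belong to $\mathcal{S}$. An axiom for $0$ becomes $\Gamma, O \aconj c, \Delta \yields C$, where the products of $\Gamma$ and of $\Delta$ are derivably below $D^*$ and $\vdash D' \le C$. So it is derivable. The other axioms and rules are repaired by adding left rules for $\aconj$ and right rules for $\oplus$.

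The translation also reflects derivability. Indeed, substituting the top element $0 \BS 0$ for $c$ and $0$ for $d$ fixes $\Hc$ and makes $B^-$ and $B^+$ equivalent to $B$. Since $(A^{\le n})^- = (A^-)^{\le n}$ and $(A^*)^- = (A^-)^*$, a defect $(\Phi, A)$ yields the $0$-free defect $(\Phi^+, A^-)$.
\end{proof}

\subsection{Matrix models}

We enlarge $R$ in two steps. First adjoin a new least element $\bot$, absorbing for the product, and call the resulting quantale $P$. Then adjoin a new unit: let $P'$ be the lattice $P \times \{0,1\}$ with
\[
(x, \xi)(y, \eta) := (xy \vee \eta x \vee \xi y,\ \xi\eta),
\]
where $\eta x$ means $x$ if $\eta = 1$ and $\bot$ if $\eta = 0$. This is a quantale with unit $\ee := (\bot, 1)$. We identify $x \in P$ with $(x, 0)$ and keep writing $1$ for the unit of $R$. Note that $P$ is an ideal of $P'$, that $\ee$ is an atom, and that a product equals $\bot$ only if one of its factors does.

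Let $I$ be a set and $o \notin I$. Define $R[I]$ to be the set of square matrices over $P'$, indexed by $I \cup \{o\}$, whose entries in row $o$ and in column $o$ belong to $P$. With the entrywise order and the matrix product, $R[I]$ is a quantale. Write $[x]_{ij}$ for the matrix with $x$ at $(i,j)$ and $\bot$ elsewhere. For $x \in R$ put
\[
\iota(x) := [x]_{oo} \vee \bigvee_{i \in I} [\ee]_{ii} .
\]
Then $\iota(1)$ is the unit, and $\iota$ is an embedding that preserves products and non-empty joins and meets, and hence stars. It also preserves divisions. Indeed, $\iota(x)M \le \iota(y)$ says that $xM_{oo} \le y$, that $xM_{oj} = \bot$ for $j \in I$, and that the other rows of $M$ are bounded by those of $\iota(y)$. Together these say that $M \le \iota(x \BS y)$. The case of $\SL$ is symmetric.

We shall always be given finitely many $0$-free formulae, including those of $\Hc$. We call them and their variables \emph{old}. In $R[I]$ we interpret each old variable $p$ by $\iota(p)$. Then each old formula $Y$ has the value $\iota(Y)$. So we get a model of $\Hc$, \emph{whatever values the fresh variables receive}. We denote a formula and its matrix by the same symbol.

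\subsection{One-sided contexts}

\begin{definition}
A \emph{core} is a context $S \square W$ or $(\square S) \BS W$, where $S$ and $W$ are $0$-free. The \emph{one-sided} contexts are generated from cores by the following operations, where $Y$ is $0$-free:
\[
\begin{array}{llllll}
\text{for monotone } \Psi: & \Psi Y, & \Psi \SL Y, & Y \SL \Psi, & \Psi \oplus Y, & \Psi \aconj Y; \\[2pt]
\text{for antitone } \Psi: & Y \Psi, & Y \BS \Psi, & \Psi \BS Y, & \Psi \oplus Y, & \Psi \aconj Y.
\end{array}
\]
\end{definition}

Each way of applying one binary connective to $\Psi$ is either in the relevant row or is the mirror image of an operation in that row. The point of the definition is that an additional formula $\pi$ can be passed from the outside to the core without any exchange of factors.

To state this we use two expressions, each with a monotone and an antitone reading. Here $V$, $Z$, $\pi$ are formulae, $z \in R$ and $i \in I$.
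\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
 & monotone & antitone \\ \hline
$V$ \emph{carries} $Z$ \emph{with} $\pi$ & $\vdash \pi V \le Z$ & $\vdash Z\pi \le V$ \\ \hline
$V$ \emph{shows} $z$ \emph{at} $i$ & $V_{io} \ge z$ & $V_{oi} \le z$, and $V_{ji} = \bot$ for all $j \in I$ \\ \hline
\end{tabular}
\end{center}
Write a one-sided context as $\Psi = \Theta[\Psi_0]$, where $\Psi_0$ is its core, and regard its formulae as old. For a formula $K$, obtain $\Theta^K$ from $\Theta$ by changing the side formula $Y$ of each lattice operation: to $K \BS Y$ if the operation was applied to a monotone context, and to $YK$ if it was applied to an antitone one. Call $K$ a \emph{guard} if its value is at most $\bigvee_{i \in I} [1]_{oi}$.

\begin{lemm}\label{L:transport}
In the following, the assumptions on $V$ are read according to the polarity of $\Psi_0$, and the conclusions according to that of $\Psi$.
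\begin{enumerate}[i.]
\item If $\vdash \pi \le K$ and $V$ carries $Z$ with $\pi$, then $\Theta^K[V]$ carries $\Theta[Z]$ with $\pi$.
\item If $K$ is a guard and $V$ shows $z$ at $i$, then $\Theta^K[V]$ shows $\Theta[z]$ at $i$.
\end{enumerate}
\end{lemm}

\begin{proof}
It is enough to treat one operation.

(i) From $\pi V \le Z$ and $\pi \le K$ we derive
\[
\pi VY \le ZY, \quad \pi(V \SL Y) \le Z \SL Y, \quad (Y \SL Z)\pi \le Y \SL V, \quad \pi(K \BS Y) \le Y .
\]
From $Z\pi \le V$ and $\pi \le K$ we derive
\[
YZ\pi \le YV, \quad (Y \BS Z)\pi \le Y \BS V, \quad \pi(V \BS Y) \le Z \BS Y, \quad Y\pi \le YK .
\]
The last inequation of each line, together with the assumption, settles $\oplus$ and $\aconj$.

(ii) Let $V_{io} \ge z$. Then $(VY)_{io} \ge zY$. Next, $[z \SL Y]_{io}\, \iota(Y) \le V$ gives $(V \SL Y)_{io} \ge z \SL Y$. For $M = Y \SL V$ we have $M_{oi}\, z \le Y$ and $M_{ji}\, z = \bot$ for $j \in I$, so $M_{oi} \le Y \SL z$ and $M_{ji} = \bot$. Finally, $K[Y]_{io} \le \iota(Y)$, so $K \BS Y$ shows $Y$ at $i$, which settles the lattice operations.

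Now let column $i$ of $V$ be bounded by that of $[z]_{oi}$. Left multiplication by $\iota(Y)$ multiplies row $o$ by $Y$ and fixes the other rows. Hence $YV$ shows $Yz$, and $Y \BS V$ shows $Y \BS z$. Next, $V[z \BS Y]_{io} \le \iota(Y)$ gives $(V \BS Y)_{io} \ge z \BS Y$. Finally, $YK$ shows $Y$ at $i$.
\end{proof}

The next lemma lets a counter control a core. It uses the inequation
\begin{equation}\label{E:rotate}
(T^n \BS d)\,\bigl((T \BS d) \BS d\bigr)^n \le d ,
\end{equation}
which is derivable by induction on $n$, since $T^n (T^{n+1} \BS d) \le T \BS d$.

\begin{lemm}\label{L:core}
Let $\Psi_0$ be a core, let $A$ be old, and put $Z_n := \Psi_0[A^{\le n}]$. There are $0$-free formulae $B$, $U$, $V$ with one fresh variable $d$ such that $V$ carries $Z_n$ with $BU^n$ for each $n$. Moreover, for every $\nu \colon I \to \omega$ one can interpret $d$ in $R[I]$ so that, for all $i, j \in I$:
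\begin{enumerate}[i.]
\item $B_{oi} \ge 1$ if $\nu(i) = 0$;
\item $U_{ij} \ge \ee$ if $\nu(j) = \nu(i) + 1$;
\item $V$ shows $Z_{\nu(i)}$ at $i$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $T := 1 \oplus A$. If $\Psi_0 = S \square W$, put
\[
B := S \SL d, \qquad U := dT \SL d, \qquad V := dW, \qquad d := \bigvee_{i \in I} [ST^{\nu(i)}]_{io} .
\]
We derive $BU^n dW \le BdT^nW \le ST^nW$. Under the respective assumptions of (i) and (ii), we have $[1]_{oi}\, d \le \iota(S)$ and $[\ee]_{ij}\, d \le d\,\iota(T)$. Claim (iii) is immediate.

If $\Psi_0 = (\square S) \BS W$, so that $Z_n = S \BS (T^n \BS W)$ in $L$, put
\[
B := W \BS d, \qquad U := (T \BS d) \BS d, \qquad V := S \BS d, \qquad d := \bigvee_{i \in I} [T^{\nu(i)} \BS W]_{oi} .
\]
By \eqref{E:rotate} we derive $(T^n \BS W)BU^n \le (T^n \BS d)U^n \le d$, and so $Z_n BU^n \le V$. For (i), note that $\iota(W)[1]_{oi} \le d$. For (ii), column $i$ of $T \BS d$ is bounded by that of $[T^{\nu(i)+1} \BS W]_{oi}$, whence $(T \BS d)[\ee]_{ij} \le d$. In the same way, column $i$ of $S \BS d$ is bounded by that of $[Z_{\nu(i)}]_{oi}$, which is (iii).
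\end{proof}

\begin{prop}\label{P:normal}
If $\Hc$ has a defect, then $\Hc$ or its mirror image has a $0$-free defect $(\Phi, A)$ with $\Phi$ one-sided.
\end{prop}

\begin{proof}
Consider the $0$-free defects $(\Omega[\Psi], A)$, of $\Hc$ or of its mirror image, in which $\Psi$ is one-sided. They exist by Lemma~\ref{L:zero}, as we may take $\Psi = 1 \square 1$. Choose one in which the hole of $\Omega$ has least depth. By symmetry, let it be a defect of $\Hc$. We assume that the depth is positive and reach a contradiction.

Put $X_n := \Psi[A^{\le n}]$ and $X := \Psi[A^*]$. If $\Psi$ is monotone, then $X = \sup_n X_n$ in $L$. Otherwise some $0$-free $C$ is above all $X_n$ but not above $X$, and $(C \SL \Psi, A)$ is a defect of depth zero. If $\Psi$ is antitone, then $X = \inf_n X_n$ in $L$, by the same argument with $C \BS \Psi$. These equalities persist in $R$.

Write $\Psi = \Theta[\Psi_0]$ and apply Lemma~\ref{L:core} with $I = \omega$ and $\nu$ the identity. Take fresh variables with the values $b := [1]_{o0}$ and $u := \bigvee_n [\ee]_{n,n+1}$. Then $K := bu^*$ is a guard. Put
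\[
B' := B \aconj b, \qquad U' := U \aconj u, \qquad V' := \Theta^K[V], \qquad \pi_n := B'(U')^n .
\]
We have $\vdash \pi_n \le K$ and $(\pi_n)_{on} \ge 1$. By Lemmas~\ref{L:transport} and~\ref{L:core}, $V'$ carries $X_n$ with $\pi_n$ and shows $X_n$ at $n$.

If $\Psi$ is monotone, let $\Psi' := (B' \square V') \oplus X_0$. Since $\vdash \pi_k V' \le X_k \le X_n$ for $k \le n$, we get $\vdash \Psi'[(U')^{\le n}] \le X_n$. The matrix $\Psi'[(U')^*]$ is above $\iota(X_0)$, and its $(o,o)$ entry is above each $X_n$. So this matrix is above $\iota(X)$.

If $\Psi$ is antitone, let $\Psi' := (V' \SL (B' \square)) \aconj X_0$. Since $\vdash X_n \pi_k \le X_k \pi_k \le V'$ for $k \le n$, we get $\vdash X_n \le \Psi'[(U')^{\le n}]$. The matrix $\Psi'[(U')^*]$ is below $\iota(X_0)$, and its $(o,o)$ entry is below $V'_{on} \le X_n$ for each $n$. So this matrix is below $\iota(X)$.

In both cases, $\vdash 1 \le \Omega[X_n] \le \Omega[\Psi'[(U')^{\le n}]]$ for all $n$. On the other hand, the matrix $\Omega[\Psi'[(U')^*]]$ is below $\iota(\Omega[X])$, and so is not above the unit. Hence $(\Omega[\Psi'], U')$ is a $0$-free defect.

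The mirror image of $\Psi'$ is one-sided and has the polarity of $\Psi$. By minimality, the innermost operation of $\Omega$ is not in the row for this polarity, so its mirror image is. Passing to the mirror image of the new defect, we can therefore move this operation into the one-sided part. This lowers the depth, a contradiction.
\end{proof}

\section{A lower bound argument}\label{S:lower}

We now prove Theorem~\ref{T:main}(i). By Theorem~\ref{T:KPS} and Section~\ref{S:ips}, the following suffices.

\begin{theo}\label{T:lower}
If a finite plain set $\Hc$ has a defect, then $\mathbf{T}$ is many-one reducible to $\Th(\Hc)$.
\end{theo}

By Proposition~\ref{P:normal} and symmetry, we may fix a $0$-free defect $(\Phi, A)$ of $\Hc$, where $\Phi = \Theta[\Psi_0]$ is one-sided with core $\Psi_0$. Let $Z_n$, $B$, $U$, $V$ be as in Lemma~\ref{L:core}.

\subsection{Truth as an iterated limit}

Let $\theta$ be a finite combination of indices by conjunctions and disjunctions, possibly empty ones. Its rank is the largest rank of an index in it, or $0$ if there is none. Obtain $\theta(n)$ by replacing each index of positive rank with the disjunction or conjunction, as appropriate, of the constituents enumerated within $n$ steps. Then:
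\begin{enumerate}[(a)]
\item if $\theta$ has positive rank, then each $\theta(n)$ has smaller rank;
\item for all sufficiently large $n$, $\theta(n)$ has the same truth value as $\theta$.
\end{enumerate}
For (b), note that a true disjunction eventually acquires a true constituent, while a false one never does. Conjunctions are dual, and $\theta$ has finitely many indices.

A \emph{history} is a word $h = t^x \# t^{n_1} \cdots \# t^{n_k}$, where $x$ is an index and $k \ge 0$. Its truth value and its rank $\rk(h)$ are those of $x(n_1)\cdots(n_k)$. Call $h$ \emph{final} if it is true and has rank $0$. This property is decidable.

Take a Turing machine that halts on $h \in \{t, \#\}^*$ iff $h$ is not a final history. Over a suitable alphabet $\Cc$, consider the words $h\$v$ in which $v$ is the protocol of a halting run on $h$. By the construction of invalid computations \cite[\S8.6]{HU}, the non-empty words not of this kind form a context-free language $\Lambda$. So for each history~$h$,
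\begin{equation}\label{E:final}
h \text{ is final} \iff h\$v \in \Lambda \text{ for all } v \in \Cc^* .
\end{equation}
Fix a grammar for $\Lambda$ in Greibach normal form, with start symbol $N_0$. Regard its nonterminals as fresh variables, and take further fresh variables $c$, $\ell$, $g$. For $a \in \Cc$, let $\widehat{a}$ be the meet of $c$ and of the formulae $N \SL (N_1 \cdots N_k)$ for all rules $N \to aN_1 \ldots N_k$. For a word $w$, let $\widehat{w}$ be the corresponding product. If $N$ generates $w$, then $\vdash \widehat{w} \le N$, by induction on $|w|$. Put
\[
\Fin := N_0 \SL \Bigl( \widehat{\$}\, \Bigl( \bigoplus_{a \in \Cc} \widehat{a} \Bigr)^{*} \Bigr) .
\]
By \eqref{E:final} and the $\omega$-rule, $\vdash \widehat{h} \le \Fin$ for every final $h$.

\subsection{The model}

Let $I := \Cc^* \times \omega$, \ $\nu(w,n) := n$ and $i_0 := (\varepsilon, 0)$. Call $(w,n) \in I$ \emph{false} if $w$ is a false history. Interpret $d$ in $R[I]$ by Lemma~\ref{L:core}, and the remaining fresh variables as follows.
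\begin{itemize}
\item $\ell := [1]_{o i_0}$ and $c := \bigvee_{i,j \in I} [\ee]_{ij}$.
\item A nonterminal $N$ has $\ee$ at $((w,m),(wv,n))$ whenever $N$ generates $v$, and $\bot$ elsewhere.
\item $g_{i_0 i} := \bot$ for false $i$. All other entries of $g$ are as large as $R[I]$ permits.
\end{itemize}
Then $K := \ell c^*$ is a guard. The matrix $\widehat{a}$ has $\ee$ at each position $((w,m),(wa,n))$, directly from the rules of the grammar. Further,
\begin{equation}\label{E:fin}
\Fin_{i_0 i} = \bot \quad \text{for false } i .
\end{equation}
Indeed, let $i = (h,n)$, choose $v$ with $h\$v \notin \Lambda$, and put $j := (h\$v, 0)$. The denominator of $\Fin$ has $\ee$ at $(i,j)$, so $\Fin_{i_0 i} \le (N_0)_{i_0 j} = \bot$.

\subsection{The limit quantifier}

Given formulae $F$ and $E$, define
\begin{align*}
Q &:= \bigl(F \aconj (K \BS B)\bigr)\,(E \aconj U)^* , \\
G &:= \begin{cases}
Q\,\bigl(V \aconj (\ell g \BS Z_0)\bigr) & \text{if } \Psi_0 \text{ is monotone,} \\
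(V \oplus Z_0 \ell g) \SL Q & \text{if } \Psi_0 \text{ is antitone,}
\end{cases} \\
\Lim(F,E) &:= c^* \aconj \bigl(\ell \BS \Theta^K[G]\bigr) .
\end{align*}
Informally, the star in $Q$ produces a number $n$. For each $n$ one may either use $Z_n$ in the place of the core, or derive $g$ with the help of $FE^n$. The defect tolerates the first option for boundedly many $n$, but not for infinitely many.

\begin{lemm}\label{L:lim}
\begin{enumerate}[i.]
\item If $\vdash \pi \le c^*$, and $\vdash \pi F E^n \le g$ for all sufficiently large $n$, then $\vdash \pi \le \Lim(F,E)$.
\item Let $i, j_0, j_1, \ldots \in I$ satisfy $\nu(j_n) = n$, \ $F_{i j_0} \ge \ee$ and $E_{j_n j_{n+1}} \ge \ee$ for all $n$. If infinitely many $j_n$ are false, then $\Lim(F,E)_{i_0 i} = \bot$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Suppose that $\vdash \pi F E^n \le g$ for $n \ge m$. Put
\[
\rho_n := \ell\pi\,\bigl(F \aconj (K \BS B)\bigr)\,(E \aconj U)^n .
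\]
As $\vdash \ell\pi \le K$, we have $\vdash \rho_n \le BU^n$ for all $n$. Also $\vdash \rho_n \le \ell g$ for $n \ge m$.

If $\Psi_0$ is monotone, then $\rho_n (V \aconj (\ell g \BS Z_0))$ is derivably below $Z_n$ for $n < m$, and below $Z_0$ for $n \ge m$. So it is always below $Z_m$. If $\Psi_0$ is antitone, then $\vdash Z_m \rho_n \le Z_n BU^n \le V$ for $n < m$, and $\vdash Z_m \rho_n \le Z_0 \ell g$ for $n \ge m$. In both cases the $\omega$-rule shows that $G$ carries $Z_m$ with $\ell\pi$.

Lemma~\ref{L:transport}(i) now gives $\vdash \Phi[A^{\le m}]\,\ell\pi \le \Theta^K[G]$. Since $\vdash 1 \le \Phi[A^{\le m}]$, the claim follows.

(ii) We have $K[\ee]_{i j_0} \le [1]_{o j_0} \le B$, so $(K \BS B)_{i j_0} \ge \ee$. With Lemma~\ref{L:core}(ii), this gives $Q_{i j_n} \ge \ee$ for all $n$.

Let $j_n$ be false. Then column $j_n$ of $\ell g$ consists of $\bot$, and $V$ shows $Z_n$ at $j_n$. If $\Psi_0$ is monotone, it follows that $[Z_n]_{j_n o} \le V \aconj (\ell g \BS Z_0)$, and so $G_{io} \ge Z_n$. If $\Psi_0$ is antitone, then column $i$ of $G$ is bounded by column $j_n$ of $V \oplus Z_0 \ell g$, which is column $j_n$ of $V$. In both cases $G$ shows $Z_n$ at $i$.

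This holds for infinitely many $n$. Cores of the first kind preserve joins in $R$, and those of the second kind turn joins into meets. Hence $G$ shows $\Psi_0[A^*]$ at $i$, and Lemma~\ref{L:transport}(ii) gives $\Theta^K[G]_{oi} \le \Phi[A^*]$.

The entry $\Lim(F,E)_{i_0 i}$ is at most $(c^*)_{i_0 i} = \ee$, so it is $\ee$ or $\bot$. If it were $\ee$, multiplication by $\ell$ would give $1 \le \Theta^K[G]_{oi} \le \Phi[A^*]$. This is impossible for a defect.
\end{proof}

\subsection{Transfinite iteration}

Define
\begin{align*}
\En_0 &:= 1 \aconj \bigl( g \SL (\Fin \oplus \Lim(\widehat{\#}, \widehat{t}\,)) \bigr) , \\
\En_{k+1} &:= 1 \aconj \bigl( g \SL \Lim(g \BS g,\ (\En_k \BS g) \BS g) \bigr) .
\end{align*}
For $\alpha = \omega^{k_1} + \dots + \omega^{k_r}$ with $k_1 \ge \dots \ge k_r$, put $\En(\alpha) := \En_{k_r} \cdots \En_{k_1}$. In particular, $\En(0) = 1$.

\begin{lemm}\label{L:true}
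If $h$ is a true history and $\rk(h) < \alpha < \omega^\omega$, then $\vdash \En(\alpha)\,\widehat{h} \le g$.
\end{lemm}

\begin{proof}
We use induction on $\alpha$. Let $\beta$ result from dropping the last summand of $\alpha$, and put $\pi := \En(\beta)\,\widehat{h}$. Note that $\vdash \pi \le \widehat{h} \le c^*$.

Let $\alpha = \beta + 1$. If $\rk(h) = 0$, then $h$ is final and $\vdash \pi \le \Fin$. Otherwise, by (a) and (b), for all large $n$ the history $h \# t^n$ is true and has rank below $\beta$. The induction hypothesis and Lemma~\ref{L:lim}(i) give $\vdash \pi \le \Lim(\widehat{\#}, \widehat{t}\,)$. In either case $\vdash \En_0\, \pi \le g$.

Let $\alpha = \beta + \omega^{k+1}$. For all large $n$ we have $\rk(h) < \beta + \omega^k n$, so $\vdash \pi \le (\En_k)^n \BS g$ by the induction hypothesis. Then also $\vdash \pi (g \BS g) \le (\En_k)^n \BS g$, and \eqref{E:rotate} yields
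\[
\vdash \pi\,(g \BS g)\,\bigl((\En_k \BS g) \BS g\bigr)^n \le g .
\]
By Lemma~\ref{L:lim}(i), $\vdash \En_{k+1}\, \pi \le g$.
\end{proof}

\begin{lemm}\label{L:false}
If $h$ is a false history, then $\nvdash \En(\alpha)\,\widehat{h} \le g$ for all $\alpha < \omega^\omega$.
\end{lemm}

\begin{proof}
We show by induction on $k$ that $[\ee]_{i_0 i_0} \le \En_k$. By the choice of $g$, it suffices to check that the denominator in $\En_k$ has $\bot$ at $(i_0, i)$ for each false $i = (w,m)$.

For $\En_0$, use \eqref{E:fin} and Lemma~\ref{L:lim}(ii) with $j_n := (w \# t^n, n)$. Almost all of these are false, by (b).

For $\En_{k+1}$, use Lemma~\ref{L:lim}(ii) with $j_n := (w,n)$. All of these are false. Columns $i$ and $j_0$ of $g$ coincide, so $(g \BS g)_{i j_0} \ge \ee$. By the induction hypothesis, $(\En_k \BS g)_{i_0 j_n} \le g_{i_0 j_n} = \bot$. Hence column $j_n$ of $\En_k \BS g$ is bounded by column $j_{n+1}$ of $g$. This means that $((\En_k \BS g) \BS g)_{j_n j_{n+1}} \ge \ee$, as required.

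It follows that $\En(\alpha)\,\widehat{h}$ has an entry at least $\ee$ at $(i_0, (h,0))$, where $g$ has $\bot$. So the inequation fails in a model of $\Hc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
By Lemmas~\ref{L:true} and~\ref{L:false}, an index $x$ is true iff
\[
\vdash \En(\rk(x) + 1)\; \widehat{t}^{\,x} \le g .
\]
This inequation is computable from $x$. Numbers that are not indices are treated as a fixed false index.
\end{proof}

\section{An upper bound argument}\label{S:upper}

Theorem~\ref{T:main}(ii) holds even with $0$ in the hypotheses, and in a graded form. Let $\Th_k(\Hc)$ consist of the derivable sequents in which stars are nested at most $k$ deep.

\begin{theo}\label{T:upper}
Let $\Hc$ be finite, $\ast$-free and $\ast$-compact. Then $\Th_k(\Hc) \in \Pi^0_{2k}$ uniformly in $k \ge 1$. Hence $\Th(\Hc)$ is many-one reducible to $H(\omega)$.
\end{theo}

The difficulty is that $\ast$-compactness says nothing about holes under a star. A positive star may be used with arbitrarily many premises, and we cannot bound the negative stars in all of them at once. We shall bound them in the premises whose antecedents contain a star, and refer the other premises to an oracle.

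Define an \emph{$n$-derivation} to be a finite cut-free derivation with $(\mathrm{Hyp})$, modified in two ways. First, $({}^*L)$ has only the premises with at most $n$ copies of $A$. Second, each premise of $({}^*R)$ with a $\ast$-free antecedent is a leaf, and is required to be derivable. We call these premises \emph{oracle leaves}.

\begin{lemm}\label{L:approx}
Under the assumptions of Theorem~\ref{T:upper}, a sequent is derivable iff it has an $n$-derivation for every $n$.
\end{lemm}

\begin{proof}
Pruning a cut-free derivation gives a finitely branching well-founded tree, and thus an $n$-derivation. Conversely, let $s$ be underivable. We find $n$ such that $s$ has no $n$-derivation. Note that $\ast$-compactness applies to any negative star of a sequent that is not under another star, since the antecedent can be moved into a denominator.

\emph{Labels.} Label the formulae of $s$ by distinct one-term sequences of numbers. If $\sigma$ labels a formula with a binary main connective, then $\sigma1$ and $\sigma2$ label its arguments. If $\sigma$ labels $A^*$, then each $\sigma j$ with $j \ge 1$ labels a copy $A_{\sigma j}$ of $A$. Each label has a polarity, and the lengths of labels are bounded.

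\emph{Unfolding.} We build underivable sequents $s = s_0, s_1, \ldots$ in which certain outermost starred subformulae are \emph{open}. In $s_0$, and in each newly inserted copy $A_{\sigma j}$, all outermost starred subformulae are declared open. To get $s_{k+1}$, process the occurrences that are open in $s_k$, one at a time, as follows.
\begin{itemize}
\item Let $A^*$ be negative, with label $\sigma$. By $\ast$-compactness, for some number $b(\sigma)$ the sequent stays underivable when this occurrence is replaced by $A^{\le b(\sigma)}$. Replace it by the equivalent formula
\[
1 \oplus A_{\sigma1}\bigl(1 \oplus A_{\sigma2}( \cdots (1 \oplus A_{\sigma b(\sigma)}) \cdots )\bigr) ,
\]
which is $1$ if $b(\sigma) = 0$.
\item Let $A^*$ be positive, with a label $\sigma$ that is being processed for the $j$-th time. Replace it by the equivalent formula $A^*(1 \oplus A_{\sigma j} A^*)$. The first $A^*$ is never touched again. The last one stays open with label $\sigma$.
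\end{itemize}
Once a label has appeared, its \emph{image} in $s_k$ is the subformula into which its first occurrence has developed. Images commute with binary connectives, and a $\ast$-free formula is its own image.

\emph{A finite set of labels.} Consider the following moves on finite sets $X$ of labels, starting from the labels of the formulae of $s$. Choose $\sigma \in X$ whose formula contains a star. Replace it by $\sigma1, \sigma2$ if its main connective is binary, by $\sigma1, \ldots, \sigma b(\sigma)$ if it is a negative star, and by $\sigma1, \ldots, \sigma|X|$ if it is a positive star. All labels obtained in this way appear in the unfolding, so $b(\sigma)$ is defined when needed.

Each move replaces a label by finitely many longer ones. Since lengths are bounded, the multiset ordering~\cite{DM} shows that there is no infinite sequence of moves. By K\"onig's lemma, only finitely many sets are reachable. Let $X_\infty$ be their union. Choose $n$ at least as large as $b(\sigma)$ for all negative stars $\sigma \in X_\infty$. Choose $k$ so large that by stage $k$ all labels in $X_\infty$ have appeared, the negative stars among them have been processed, and the positive ones have been processed more than $|X_\infty|$ times.

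\emph{Conversion.} Suppose that $s$ has an $n$-derivation. Propagate labels from its root upwards. At $({}^*L)$ with principal label $\sigma$, keep only the premises with at most $b(\sigma)$ copies, and label the copies $\sigma1, \sigma2, \ldots$ from left to right. At $({}^*R)$ with principal label $\sigma$, give the labels $\sigma1, \sigma2, \ldots$, from left to right, to the succedents of the premises that are not oracle leaves. Formulae that stem from $(\mathrm{Hyp})$ are $\ast$-free and need no labels.

In each sequent other than an oracle leaf, the formulae containing a star have distinct labels, which lie together in some reachable set $X$. This follows by induction from the root. For $({}^*R)$, each premise that is not an oracle leaf takes at least one such formula from the antecedent, so there are at most $|X|$ of these premises.

In all these sequents, replace each formula containing a star by its image in $s_k$. We claim, by induction from the leaves, that the results are derivable. Axioms, $(\mathrm{Hyp})$ and the rules for $1$ and for binary connectives are preserved. For $({}^*L)$, the retained premises yield the conclusion by the left rules for $\oplus$, $\cdot$ and $1$. For $({}^*R)$, write the new antecedent as
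\[
\Gamma_0, \Pi_1, \Gamma_1, \ldots, \Pi_r, \Gamma_r, \qquad r \le |X_\infty| ,
\]
where each $\Gamma_j$ is a possibly empty concatenation of antecedents of oracle leaves. Then $\vdash \Gamma_j \yields A^*$. By the induction hypothesis, $\vdash \Pi_j \yields A'_j$, where $A'_j$ is the image of $\sigma j$. The image of $\sigma$ is
\[
A^*\bigl(1 \oplus A'_1 A^*(1 \oplus A'_2 A^*(1 \oplus \cdots))\bigr)
\]
with more than $r$ levels, so it follows by the right rules for $\cdot$, $\oplus$ and $1$.

At the root we obtain $\vdash s_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Cut-free derivations of $\ast$-free sequents are finite, so $\Th_0(\Hc)$ is in $\Sigma^0_1$. Let the stars of $s$ be nested at most $k \ge 1$ deep. An oracle leaf above $s$ has the form $\Pi \yields A$, where $\Pi$ is $\ast$-free and $A^*$ occurs in $s$. Its derivability is therefore a question about $\Th_{k-1}(\Hc)$. By Lemma~\ref{L:approx}, $\Th_k(\Hc)$ is defined by a prefix $\forall\exists$ followed by a decidable condition and finitely many positive queries to $\Th_{k-1}(\Hc)$. Induction gives a $\Pi^0_{2k}$ definition, computable from $k$.
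\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Explicit criteria for monoidal hypotheses}\label{S:monoidal}

Let $\Hc$ be a finite set of monoidal hypotheses over a finite alphabet $\Ac$. Read each hypothesis $u \le v$ as a rewriting rule $u \to v$. Write $w \preceq w'$, and call $w'$ a \emph{descendant} of $w$, if $w$ rewrites to $w'$ in zero or more steps. Let ${\uparrow}w$ be the set of descendants of $w$.

\subsection{A source of defects}

\begin{prop}\label{P:pump}
Let $w \in \Ac^*$, and let $E \subseteq \Ac^*$ be finite. Suppose that:
\begin{enumerate}[i.]
\item for each $n$, some descendant of $w$ has a factor in $E^n$;
\item no word has descendants in $E^nE^*$ for all $n$.
\end{enumerate}
Then $\Th(\Hc)$ is $\SOO$-complete.
\end{prop}

\begin{proof}
Identify $\Ac$ and $E$ with the joins of their members. For a fresh variable $d$, put
\[
A := Ed \BS d, \qquad \Psi := d \SL \bigl((E^* \BS d)\,\square\bigr), \qquad \Phi := w \BS (\Ac^* \Psi \Ac^*) .
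\]
For $k \le n$ we derive $E^n (E^* \BS d) A^k \le E^k d A^k \le d$. So $\vdash E^n \le \Psi[A^{\le n}]$, and (i) gives $\vdash 1 \le \Phi[A^{\le n}]$.

Consider the monoid $\Ac^* \times (\omega, +)$, preordered by $\preceq$ in the first coordinate and by equality in the second. Its down-closed subsets form a quantale, whose product is the down-closure of the pointwise product. Interpret $a \in \Ac$ by the down-closure of $(a,0)$. This gives a model of $\Hc$. Interpret $d$ by the down-closure of $\{(v,k) \mid v \in E^kE^*\}$.

Then $(\varepsilon, 0) \in E^* \BS d$ and $(\varepsilon, 1) \in A$. If $(y,j) \in \Psi[A^*]$, then $(y, j+k) \in d$ for all $k$, contrary to (ii). So $\Psi[A^*]$ is empty, and hence so is $\Phi[A^*]$. Thus $(\Phi, A)$ is a defect, and Theorem~\ref{T:main} applies.
\end{proof}

In particular, suppose that $\Hc$ presents a monoid in which all powers of an element $x$ of infinite order divide one element $w$. Then the proposition applies with $E = \{x\}$. This covers non-periodic groups. It covers $ab = 1$, with $x = a$ and $w = 1$, as this monoid maps onto $\mathbb{Z}$. It also covers $a = ba$, with $x = b$ and $w = a$.

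\subsection{Co-enumerability}

A \emph{$k$-factorisation} of $w$ is a tuple $(y_1, \ldots, y_k)$ of words with $w \preceq y_1 \cdots y_k$. We compare tuples coordinatewise by $\preceq$. A \emph{$k$-basis} for $w$ is a finite set of $k$-factorisations such that every $k$-factorisation lies above one of them.

\begin{theo}\label{T:pi}
If every word has a $2$-basis, then $\Th(\Hc)$ is $\Pi^0_1$-complete.
\end{theo}

The assumption holds whenever all the sets ${\uparrow}w$ are finite, so for non-expanding and for terminating systems. As in \cite[\S6]{KPS}, the aim is to leave only finitely many choices at each step of proof search. We first show that the bases are automatically computable.

\begin{lemm}\label{L:bases}
If every word has a $2$-basis, then from $w$ and $k \ge 1$ one can compute a finite automaton for ${\uparrow}w$ and a $k$-basis for $w$.
\end{lemm}

\begin{proof}
Call a nondeterministic finite automaton \emph{sound} if its states are words, its initial state is $w$, each transition $z \xrightarrow{a} z'$ satisfies $z \preceq az'$, and each final state $z$ satisfies $z \preceq \varepsilon$. A sound automaton accepts only descendants of $w$.

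Take as states $w$ and the second coordinates of a $2$-basis for $w$, with all transitions and final states that soundness allows. This automaton accepts every descendant $a_1 \cdots a_m$ of $w$. For $m = 0$ this is clear. Otherwise the basis provides, successively, states $z_m, \ldots, z_1$ with
\[
w \preceq a_1 \cdots a_j z_j, \qquad z_m \preceq \varepsilon, \qquad z_j \preceq a_{j+1} z_{j+1} \quad (j < m),
\]
and $w, z_1, \ldots, z_m$ is an accepting run.

Sound automata can be enumerated. So we may search for one whose language contains $w$ and is closed under the rules, which is decidable. The search succeeds, and the language found is ${\uparrow}w$.

Let $\#$ be a new letter. A finite set $F$ of pairs is a $2$-basis iff
\[
\{ y \# z \mid yz \in {\uparrow}w \} = \bigcup_{(y,z) \in F} ({\uparrow}y)\,\#\,({\uparrow}z) .
\]
Both sides are effectively regular, so a $2$-basis can be found by search. Replacing each second coordinate $z$ by the members of a $k$-basis for $z$ gives a $(k+1)$-basis for $w$. Finally, $\{w\}$ is a $1$-basis.
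\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pi}]
Substituting $1$ for the letters of $\Ac$ makes all hypotheses trivial. So $\Hc$ adds no consequences in the other variables, and $\Pi^0_1$-hardness follows from~\cite{Buszkowski}.

For the upper bound, use the cut-free calculus with $(\mathrm{Rw})$. Write the antecedent of a sequent $s$ as $w_0, B_1, w_1, \ldots, B_r, w_r$, with \emph{blocks} $w_i \in \Ac^*$ and formulae $B_j \notin \Ac$. Then $s$ is derivable iff its blocks can be replaced by descendants so as to give either an axiom or the conclusion of a logical rule with derivable premises. The first possibility is decidable by Lemma~\ref{L:bases}.

In the second, the places where the rule divides the antecedent among its premises split each rewritten block into some $k_i \ge 1$ pieces. These form a $k_i$-factorisation of $w_i$. Replace it by a member of the $k_i$-basis below it. The new premises are derivable from the old ones by $(\mathrm{Rw})$, and they still yield $s$.

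We have $k_i \le 2$ except for $({}^*R)$. For that rule, fix an accepting run of the automaton for ${\uparrow}w_i$ on the rewritten block. If two dividing places have the same state, delete the premises between them. The shortened block is still a descendant of $w_i$. So we may assume beforehand that $k_i$ exceeds the number of states by at most one.

Thus we can compute from $s$ a finite list of \emph{attempts}, each a computable family of premises. If $s$ does not rewrite to an axiom, then it is derivable iff all members of some attempt are. In each member, the multiset of sizes of the formulae outside $\Ac$ is smaller than in $s$.

Define a \emph{refutation} of $s$ inductively: $s$ must not rewrite to an axiom, and for each attempt one member is chosen, together with a refutation of it. Refutations are finite and effectively recognisable. By induction on the multiset ordering, a sequent is underivable iff it has a refutation. So the complement of $\Th(\Hc)$ is computably enumerable.
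\end{proof}

\subsection{The explicit dichotomies}

\begin{proof}[Proof of Theorem~\ref{T:explicit}]
For a single rule $u \to v$, a word without the factor $v$ is a descendant only of itself. Hence condition (ii) of Proposition~\ref{P:pump} holds for $E = \{x\}$ whenever $x \ne \varepsilon$ and no power of $x$ contains $v$.

(i) If $v = av'$ contains a letter other than $a$, then $\varepsilon \preceq a^n (v')^n$, and Proposition~\ref{P:pump} applies with $E = \{a\}$. Let $v = a^k$, where we may assume $k \ge 1$. The descendants of $w$ arise by lengthening its maximal, possibly empty, runs of $a$ by multiples of $k$. If a coordinate of a $2$-factorisation contains $a^{|w|+k}$, we can delete $a^k$ there and obtain a shorter factorisation below it. So the factorisations of bounded length form a basis, and Theorem~\ref{T:pi} applies.

(ii) If $a$ does not occur in $v$, or $v = a$, then every ${\uparrow}w$ is finite. Let $v = a(xa)^k$ with $k \ge 1$ and no $a$ in $x$. The descendants of $w$ arise by expanding each $a$ to some $a(xa)^{km}$. A sufficiently long coordinate of a $2$-factorisation contains a copy of $v$ within the expansion of one letter. Contracting it to $a$ gives a shorter factorisation below the given one. So Theorem~\ref{T:pi} applies.

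In the remaining cases, up to mirror image, either $v = xaz$ with $x$ non-empty and free of $a$, or $v = a x_1 a \cdots x_k a$ with words $x_i$ that are free of $a$ and not all equal. In the latter case put $x := a x_1$. In both cases $v = xaz$ for some $z$, so $a \preceq x^n a z^n$, and no power of $x$ contains $v$. Proposition~\ref{P:pump} applies.

(iii) If each element has finitely many divisors, then it is a product of two elements in finitely many ways. Words representing these pairs form a $2$-basis.

Now let $w$ have infinitely many divisors, and let $D$ be the set of words representing them. It is closed under factors and meets the cross-section $N$ in an infinite set. Take a regular expression for $N$ without the symbol $\varnothing$, and in it a minimal subexpression whose language meets $D$ in an infinite set. This cannot be a letter, the empty word, a sum or a product. So it is a star $E_0^*$ with $E_0 \cap D$ finite.

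Put $E := (E_0 \cap D) \setminus \{\varepsilon\}$. Then $E^* \cap D = E_0^* \cap D$ is infinite, which gives condition (i) of Proposition~\ref{P:pump}. For some words $x$ and $z$ we have $xE^*z \subseteq N$, so distinct words of $E^*$ represent distinct elements. Thus a word has at most one descendant in $E^*$. As all words in $E^nE^*$ have length at least $n$, condition (ii) holds as well.
\end{proof}

No decidable condition can replace $\ast$-compactness in Theorem~\ref{T:main}. From a finitely presented group $G$ and a word $w$, the Adian--Rabin construction \cite[\S IV.4]{LS} computes a finite presentation of a group that is trivial if $w = 1$ in $G$, and contains $G$ otherwise. Take a non-periodic $G$ with an unsolvable word problem. The resulting hypotheses give a $\Pi^0_1$-complete theory in the first case and a $\SOO$-complete one in the second.

Among finitely presented groups, the criteria of this section leave out only the infinite periodic ones, whose existence is announced in~\cite{OpenAI}. Theorem~\ref{T:main} applies to them, but we do not know on which side they fall.

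\end{document}
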